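\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm,mathrsfs,dsfont}
\allowdisplaybreaks \numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prp}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{exa}[thm]{Example}
\newtheorem{rmk}[thm]{Remark}
\newcommand\ad{\operatorname{ad}}
\newcommand\C{\mathbb{C}}
\newcommand\pd{\partial}
\newcommand\Ld{\Lambda}
\newcommand\ld{\lambda}
\newcommand\al{\alpha}
\newcommand\Gm{\Gamma}
\newcommand\sg{\sigma}
\newcommand\Om{\Omega}
\newcommand\fg{\mathfrak{g}}
\newcommand\fL{\mathfrak{L}}
\newcommand\fa{\mathfrak{a}}
\newcommand\fb{\mathfrak{b}}
\newcommand\ft{\mathfrak{t}}
\newcommand\fp{\mathfrak{p}}
\newcommand\fm{\mathfrak{m}}
\newcommand\sL{\mathscr{L}}
\newcommand\mH{\mathcal{H}}
\newcommand\mI{\mathcal{I}}
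\newcommand\mB{\mathcal{B}}
\newcommand\mN{\mathcal{N}}
\newcommand\mV{\mathcal{V}}
\newcommand\mR{\mathcal{R}}
\newcommand\mG{\mathcal{G}}
\newcommand\mF{\mathcal{F}}
\newcommand\mT{\mathcal{T}}
\newcommand\rs{\mathbf{s}}
\newcommand\bR{\mathbf{R}}
\newcommand\one{\mathds{1}}
\newcommand\rat{\mathrm{rat}}

\begin{document}
\title{Tau Functions of Drinfeld-Sokolov Hierarchies:\\ Reconstruction of Solutions and $\Gm$-Reductions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For every affine Kac-Moody algebra and every gradation $\rs\le\one$, we prove that the tau function of a nondegenerate solution of the Drinfeld-Sokolov hierarchy determines the solution up to an explicit finite group of diagram automorphisms. In the untwisted ADE types, nondegenerate means non-stationary. We then classify the nondegenerate solutions whose tau function is invariant under an arbitrary group of diagram automorphisms, and identify the folded hierarchy to which they reduce. This extends the $\Gm$-reduction theorem of Liu, Wu, Zhang and Zhou, and corrects its assertion on tau functions.
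\end{abstract}

\tableofcontents

\section{Introduction}

An affine Kac-Moody algebra $\fg$ and a gradation $\rs=(s_0,\dots,s_\ell)\ne0$ with $s_i\in\{0,1\}$ determine a hierarchy of commuting evolutionary PDEs in $\ell$ unknown functions \cite{DS,dGHM}. Each solution of this Drinfeld-Sokolov hierarchy has a tau function \cite{Mi,Wu,LWZZ}. Liu, Ruan and Zhang \cite{LRZ} obtained the hierarchies of types BCFG and their tau functions by folding those of types ADE, and applied this to FJRW theory; see also \cite{CW}. An analogue for the hierarchies of semisimple cohomological field theories was recently proved in \cite{LZZ}.

The most general folding theorem for Drinfeld-Sokolov hierarchies known to us is Theorem~1.3 of Liu, Wu, Zhang and Zhou \cite{LWZZ}. It concerns seventeen families of cyclic groups $\Gm$ of diagram automorphisms, arranged in three tables. Its first three assertions say that the $\Gm$-invariant flows restrict either to flows of the folded hierarchy or to zero. The fourth reads as follows.
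\begin{quote}
$(\ast)$\quad For the groups in Tables 1 and 2 of \cite{LWZZ}, the restriction of any $\Gm$-invariant tau function to the invariant times is a fixed power of a tau function of the folded hierarchy.
\end{quote}
For Table 3 a counterexample is given there.

To pass from a symmetry of a tau function to a symmetry of the solution, one must know how much of the solution the tau function remembers. For untwisted $\fg$ and $\rs=(1,0,\dots,0)$ it remembers everything, because the unknown functions are differential polynomials in the second derivatives of $\log\tau$ \cite{LRZ,BDY}; see \cite{VY} for more on tau-coordinates. The proof of $(\ast)$ uses the same property for all $\rs$ \cite[Remark 3.11]{LWZZ}. But the solutions $v$ and $-v$ of the modified KdV hierarchy already have the same tau function. In fact, each of the six families of Table 2 contains a counterexample to $(\ast)$, see Proposition~\ref{prp-false} and Example~\ref{exa-A2}. The theorem of \cite{LRZ} is not affected. In this paper we solve the reconstruction problem for nondegenerate solutions, for all $\fg$ and $\rs$, and deduce the statement that replaces $(\ast)$.

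Let $\fL=\fg/\C c$ be the quotient by the center, and let $\mH$ be the centralizer in $\fL$ of the cyclic element $\Ld=\sum e_i$. The flows $\pd_a$ are indexed by the vectors $a$ of the positive part $\mH_+$ of $\mH$, and $\pd_\Ld=\pd/\pd x$. We consider solutions $Q(t)$ that are formal power series in $t\in\mH_+$. We identify two tau functions if their logarithms differ by a polynomial of degree at most one.

Let $G$ be the group of all diagram automorphisms, and put
\[
G_\rs=\{\sg\in G\mid \sg(\rs)=\rs\},\qquad K=\{\sg\in G\mid \sg|_{\mH}=\mathrm{id}\},\qquad K_\rs=K\cap G_\rs .
\]
The group $K$ is listed in Remark~\ref{rmk-K}. An element $\sg\in G_\rs$ acts on solutions by $(\sg\cdot Q)(t)=\sg Q(\sg^{-1}t)$, and it sends $\tau(t)$ to $\tau(\sg^{-1}t)$. In particular, $K_\rs$ does not change tau functions.

We first extend the reduction theorem to all groups. Bars denote the objects attached to the folded algebra $\bar\fg\subset\fg$, which is defined in Subsection~\ref{sec-red}. The constant $\mu$ is defined by $\bar c=\mu c$.

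\begin{thm}\label{thm-A}
Let $\Gm\subset G_\rs$ be any subgroup that has at least two orbits on the vertices of the Dynkin diagram.
\begin{enumerate}\renewcommand{\labelenumi}{\rm(\roman{enumi})}
\item There is a graded subspace $\mH'\subset\mH$, commuting with $\bar\fL$, such that $\fL^\Gm=\bar\fL\oplus\mH'$ and $\mH^\Gm=\bar\mH\oplus\mH'$.
\item Restriction to $\bar\mH_+$ is a bijection $Q\mapsto\bar Q$ from the $\Gm$-fixed solutions onto the solutions of the hierarchy of $(\bar\fg,\bar\rs)$. For $\bar t\in\bar\mH_+$ and $t'\in\mH'_+$ one has
\begin{equation}\label{eq-red}
Q(\bar t+t')=\bar Q(\bar t),\qquad \log\tau(\bar t+t')=\mu\log\bar\tau(\bar t).
\end{equation}
\end{enumerate}
\end{thm}

This includes Table 3, the rotations of $A_\ell^{(1)}$ and the noncyclic groups. It assumes that the solution is fixed, and its proof is a uniform version of that of \cite{LWZZ}. The next two theorems assume something only about the tau function, and they are our main results.

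We call a solution \emph{nondegenerate} if its matrix resolvents satisfy no linear relation that is rational in the spectral parameter (Definition~\ref{dfn-nd}). We call it \emph{stationary} if $\pd_aQ=0$ for some nonzero $a\in\mH_+$. Let $\mF$ be the field of rational functions in the unknowns and their $x$-derivatives. Let $\mT\subset\mF$ be the subfield generated over $\C$ by the derivatives of $\log\tau$ of order at least two.

\begin{thm}\label{thm-B}
Let $\fg$ be any affine Kac-Moody algebra and let $\rs\le\one$.
\begin{enumerate}\renewcommand{\labelenumi}{\rm(\roman{enumi})}
\item If $Q$ is nondegenerate, then exactly $|K_\rs|$ solutions have the same tau function as $Q$. They are the solutions $k\cdot Q$ with $k\in K_\rs$.
\item The extension $\mF/\mT$ is finite and Galois, with group $K_\rs$.
\item A solution whose $\ell$ initial data are differentially independent over $\C$ is nondegenerate. If $\fg$ is of type $A_\ell^{(1)}$, $D_\ell^{(1)}$ or $E_\ell^{(1)}$, then a solution is nondegenerate if and only if it is not stationary.
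\end{enumerate}
\end{thm}

A complement of $K_\rs$ in $\Gm K_\rs$ means a subgroup $\Gm'$ with $\Gm'\cap K_\rs=1$ and $\Gm'K_\rs=\Gm K_\rs$. It has the same invariant times as $\Gm$.

\begin{thm}\label{thm-C}
Let $\Gm\subset G_\rs$ be any subgroup.
\begin{enumerate}\renewcommand{\labelenumi}{\rm(\roman{enumi})}
\item The tau function of a nondegenerate solution $Q$ is $\Gm$-invariant if and only if $Q$ is fixed by a complement $\Gm'$ of $K_\rs$ in $\Gm K_\rs$. This complement is unique. The restriction of $\tau$ to the $\Gm$-invariant times is then given by \eqref{eq-red} for the hierarchy folded by $\Gm'$.
\item In the untwisted ADE types, every complement occurs in this way.
\end{enumerate}
\end{thm}

In the other types $K=G$, so every tau function is invariant and $\Gm'=1$. Thus an invariant tau function of a nondegenerate solution always reduces, but the folding is the one by $\Gm'$, which may differ from the one by $\Gm$. Example~\ref{exa-A2} shows that nondegeneracy cannot be omitted from either theorem.

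We express tau functions through resolvents, as in \cite{BDY,DVY}. The new step is to show that the resolvents of two solutions with the same tau function lie in an isotropic Lie subalgebra of two copies of the loop algebra. This subalgebra turns out to be the graph of an automorphism. The use of such a graph recalls the Goursat-type arguments of differential Galois theory \cite{Kol}, and the criterion in Theorem~\ref{thm-B}(iii) is in the spirit of Burchnall and Chaundy \cite{BC}.

Section 2 contains the Lie-theoretic preliminaries. Section 3 sets up the hierarchies and proves Theorem~\ref{thm-B}(iii). The other assertions are proved in Section 4, which ends with the counterexamples. Section 5 records what is left open.

\section{Preliminaries on affine Kac-Moody algebras}

\subsection{The principal realization}

Let $\fg$ be the derived affine algebra of type $X_{\ell'}^{(r)}$, with Cartan matrix $(a_{ij})$, generators $e_i,f_i,\al_i^\vee$, labels $k_i$, dual labels $k_i^\vee$ and Coxeter number $h$. The invariant form is normalized by $(e_i\mid f_i)=k_i/k_i^\vee$. It is nondegenerate on $\fL$. Upper indices refer to the principal gradation and lower indices to the gradation $\rs$, so that
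\[
\fL^{>0}\subset\fL_{\ge0},\qquad \fL^{<0}\subset\fL_{\le0}.
\]
The algebra $\fL$ has zero center and no nontrivial graded ideals. Let $D$ be the derivation equal to $k$ on $\fL_k$, and put $h^\rs=\sum k_is_i$.

We use the following facts from \cite[Chapters 8 and 14]{Kac} and \cite{Kac78}. Put $N=rh$ and $\epsilon=e^{2\pi\mathrm{i}/N}$. There is a simple Lie algebra $\mG$ of type $X_{\ell'}$, with an automorphism $\theta$ of order $N$, such that $\fL^k=z^k\mG_k$, where $\mG_k$ is the $\epsilon^k$-eigenspace of $\theta$. The element $z^{-1}\Ld\in\mG$ is regular semisimple. Its centralizer $\ft$ is a Cartan subalgebra in which $\theta$ has no nonzero fixed vector, and $\mH^k=z^k(\ft\cap\mG_k)$. With $\mI=[\Ld,\fL]$ there is an orthogonal decomposition
\begin{equation}\label{eq-dec}
\fL=\mH\oplus\mI,\qquad \mH^0=0,\qquad [\mH,\fL]\subset\mI,\qquad \ad\Ld:\mI^k\xrightarrow{\ \sim\ }\mI^{k+1}.
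\end{equation}
We write $\Phi$ for the root system of $(\mG,\ft)$.

Put $\ld=z^N$ and $N_\rs=rh^\rs$. Multiplication by $\ld$ raises the $\rs$-degree by $N_\rs$. The form on $\mG$ gives a $\C[\ld^{\pm1}]$-bilinear invariant form $\langle\ ,\ \rangle$ on $\fL$, whose constant term is $(\ \mid\ )$.

For a field $F\supset\C$ we write $W_F=W\otimes_\C F$ for any complex vector space $W$, and
\[
\fL_F^\rat=\fL\otimes_{\C[\ld^{\pm1}]}F(\ld),\qquad \hat\fL_F=\fL\otimes_{\C[\ld^{\pm1}]}F((\ld^{-1})).
\]
These are finite-dimensional simple Lie algebras over $F(\ld)$ and $F((\ld^{-1}))$. The derivation $D$ extends to them, acting on scalars as $N_\rs\ld\,d/d\ld$. A hat on a subspace denotes its $F((\ld^{-1}))$-span, which is closed in the $\ld^{-1}$-adic topology. The \emph{leading term} of an element of $\hat\fL_F$ is its component of highest principal degree. Note that $\hat\fL_F$ is the fixed set of $X(z)\mapsto\theta X(\epsilon^{-1}z)$ in $\mG\otimes F((z^{-1}))$.

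\subsection{Automorphisms that fix the Heisenberg subalgebra}

\begin{lem}\label{lem-torus}
Let $g$ be an $F((\ld^{-1}))$-linear automorphism of $\hat\fL_F$ that fixes $\mH$ pointwise. Then there is a $\ld$-linear element $k\in K$ such that $g-k$ lowers the principal degree.
\end{lem}
\begin{proof}
Extend $g$ to $\mG\otimes F((z^{-1}))$. It fixes $\ft$, so it acts on the root spaces through a character $\chi$ of the root lattice $P$, with values in $F((z^{-1}))^\times$. Since $g$ commutes with the twisted action of $\theta$, the series $\chi(\theta\al)$ is obtained from $\chi(\al)$ by the substitution $z\mapsto\epsilon^{\pm1} z$. Hence $\al\mapsto\deg_z\chi(\al)$ is a $\theta$-invariant linear form, and so it is zero.

The constant terms of the $\chi(\al)$ therefore form a character of the finite group $P/(1-\theta)P$. Its values are roots of unity, so it defines an automorphism $k$ of $\mG$ that commutes with $\theta$. On $\fL$ this automorphism preserves the principal gradation and fixes $\mH$, and $g-k$ lowers the degree.

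Finally, $k$ permutes the weight spaces $\C e_i\subset\fL^1$ of $\fL^0$. As $k\Ld=\Ld$, we have $ke_i=e_{\pi(i)}$ for a permutation $\pi$. By considering opposite weights, and using $[[e_i,f_i],e_i]=2e_i$, we get $kf_i=f_{\pi(i)}$. Thus $k$ is a diagram automorphism.
\end{proof}

\begin{rmk}\label{rmk-K}
The proof gives a subgroup of $K$ of order $\det(1-\theta|_\ft)$, a number that is read off from the exponents. It equals $|G|$, except in the types $A_\ell^{(1)}$ ($\ell\ge2$), $D_\ell^{(1)}$ and $E_6^{(1)}$, where it equals $\ell+1$, $4$ and $3$. In these three types the automorphisms in Table 1 and Case (a2) of \cite{LWZZ} act nontrivially on $\mH$ \cite[Appendix B]{LWZZ}, so $K$ has exactly this order. Hence $G/K$ has order two for them, except that $G/K\cong S_3$ for $D_4^{(1)}$. For $A_\ell^{(1)}$, the group $K$ consists of the rotations.
\end{rmk}

In the untwisted types, $\theta|_\ft$ is a Coxeter element, all its orbits in $\Phi$ have $h$ elements, and its eigenvalue $\epsilon$ is simple \cite{Ko}. A subset $\Phi'\subset\Phi$ is called closed if $(\Phi'+\Phi')\cap\Phi\subset\Phi'$.

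\begin{lem}\label{lem-cox}
Let $\fg$ be of untwisted ADE type. A closed $\theta$-stable subset $\Phi'\subset\Phi$ that spans $\ft^*$ is equal to $\Phi$.
\end{lem}
\begin{proof}
A root $\beta$ that is a sum of elements of $\Phi'$ belongs to $\Phi'$. Indeed, some summand $\al$ has $(\al,\beta)>0$, so $\beta-\al$ is a root or zero, and we use induction. Every $\theta$-orbit has sum zero, so $\Phi'=-\Phi'$, and $\Phi'$ is a root subsystem.

The spans of the irreducible components of $\Phi'$ give a direct decomposition of $\ft$. The regular eigenvector $z^{-1}\Ld$ has a nonzero projection to each summand. Since its eigenvalue is simple, $\theta$ permutes the summands transitively. A Coxeter element of type ADE has trace $-1$, so there is only one summand.

By \cite{BdS}, the only proper irreducible subsystems of full rank are $A_7\subset E_7$ and $A_8,D_8\subset E_8$. They have $56$, $72$ and $112$ roots. These numbers are not divisible by $h=18,30,30$ respectively.
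\end{proof}

\section{The Drinfeld-Sokolov hierarchies}

\subsection{Resolvents, flows and tau functions}

We recall the construction of \cite{DS} and \cite[Section 3]{LWZZ}, written modulo the center. Put
\[
\mB=\fL_0\cap\fL^{\le0},\qquad \mN=\fL_0\cap\fL^{<0},\qquad \mB=[\Ld,\mN]\oplus\mV,
\]
where the complement $\mV$ is chosen to be graded and $G_\rs$-stable. Let $F\supset\C$ be a field with a $\C$-linear derivation $\pd$, and let $\sL=\pd+\Ld+Q$ with $Q\in\mB_F$. There is a unique $n\in\mN_F$ such that the potential of $e^{\ad n}\sL$ lies in $\mV_F$. We call this potential the canonical form of $Q$. There are also unique $U\in\hat\mI_F^{<0}$ and $H\in\hat\mH_F^{<0}$ with
\begin{equation}\label{eq-dress}
\sL=e^{\ad U}(\pd+\Ld+H).
\end{equation}
The components of $n$, $U$ and $H$ are differential polynomials in $Q$ without constant terms. The \emph{resolvents} are
\[
R_b=e^{\ad U}b,\qquad b\in\hat\mH_F .
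\]
They are ad-semisimple, they satisfy $[\sL,R_b]=R_{\pd b}$, and the gauge transformation $e^{\ad n}$ takes them to $e^{\ad n}R_b$. Any other $U\in\hat\fL_F^{<0}$ satisfying an equation of the form \eqref{eq-dress} gives the same resolvents.

For $Q\in\mV_F$ and $a\in\mH_+$, there is a unique $M_a\in(R_a)_{\ge0}+\mN_F$ such that $[\sL,M_a]\in\mV_F$. In particular, $M_\Ld=\Ld+Q$. The hierarchy is
\begin{equation}\label{eq-DS}
\pd_aQ=[\sL,M_a],\qquad a\in\mH_+ .
\end{equation}
The $\pd_a$ are commuting derivations of the ring $\mR$ of differential polynomials in the $\ell$ components of $Q$, and $\mF$ is the fraction field of $\mR$. The tau function is defined by
\begin{equation}\label{eq-Om}
\pd_a\pd_b\log\tau=\Om_{ab}:=\frac1{h^\rs}(DM_a\mid R_b),\qquad a,b\in\mH_+ .
\end{equation}
This is the definition of \cite{LWZZ}, rewritten by the invariance of the form. The substitution $t_j=\sqrt\mu\,\bar t_j$ made there comes from a choice of bases, which we do not need.

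A \emph{solution over $F$} is an element $Q\in\mV_F$ satisfying \eqref{eq-DS}, where $F$ carries commuting derivations $\pd_a$, linear in $a$, with $\pd_\Ld=\pd$. There is a universal solution over $\mF$. A formal solution is a solution over the fraction field of $\C[[t]]$. It is uniquely determined by its initial value $Q(x\Ld)\in\mV[[x]]$, which is arbitrary. For $\sg\in G_\rs$, the uniqueness statements above give
\[
\sg R_b(Q)=R_{\sg b}(\sg Q),\qquad \sg M_a(Q)=M_{\sg a}(\sg Q),\qquad \Om_{\sg a,\sg b}(\sg Q)=\Om_{ab}(Q).
\]
This justifies the action on solutions and tau functions described in Section 1.

\begin{lem}\label{lem-basic}
\begin{enumerate}\renewcommand{\labelenumi}{\rm(\roman{enumi})}
\item The elements of $\hat\fL_F$ commuting with $\sL$ are the $R_b$ with $\pd b=0$.
\item For $a,b\in\mH$ one has $(DR_a\mid R_b)=(Da\mid b)$.
\item For a solution over $F$, the operators $\nabla_a=\pd_a+\ad M_a$ satisfy $\nabla_aR_b=R_{\pd_ab}$ for all $b\in\hat\mH_F$.
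\end{enumerate}
\end{lem}
\begin{proof}
(i) Apply $e^{-\ad U}$. If the $\mI$-component of the element were nonzero, its leading term would commute with $\Ld$, contrary to \eqref{eq-dec}.

(ii) We have $e^{-\ad U}De^{\ad U}=D+\ad Y$ for some $Y\in\hat\fL_F$, and $([Y,a]\mid b)=0$.

(iii) It suffices to treat $b\in\mH$ and the universal solution. Then $\nabla_aR_b$ commutes with $\sL$, so by (i) it equals $R_{b'}$ for some $b'$ with complex coefficients. Setting $Q=0$ gives $b'=[a,b]=0$.
\end{proof}

For $a\in\mH$ and all large integers $n$ we have $\ld^na\in\mH_+$. The definition of $M_a$ then gives
\begin{equation}\label{eq-lim}
M_{\ld^na}=\ld^nR_a+Y_n,\qquad Y_n\in(\hat\fL_F)_{\le0}.
\end{equation}
So the resolvents are limits of the polynomial elements $M_a$ after rescaling. This will be used twice.

\begin{lem}\label{lem-lin}
Let $\Gm\subset G_\rs$, and let $Q$ take values in $\mB^\Gm$, with differential indeterminates as its coordinates in a homogeneous basis. Let $q$ be the coordinate along a basis vector $\gamma\in(\fL^0)^\Gm$. If $b\in\hat\mH_\C$ has leading term $b_0$, then
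\[
\frac{\pd R_b}{\pd q^{(m)}}=\big[(-\ad\Ld)^{-m-1}\gamma,\,b_0\big]+\text{terms of lower principal degree}.
\]
\end{lem}
\begin{proof}
Give weight $i+m+1$ to the $m$-th derivative of a coordinate along $\fL^{-i}$. The component $U^{-k}$ of $U$ is then homogeneous of weight $k$. So $q^{(m)}$ does not occur in $U^{-k}$ for $k\le m$, and it occurs in $U^{-m-1}$ only in a linear term. The terms of \eqref{eq-dress} that are linear in $q$ and its derivatives give $[\Ld,U^{-1}]=-q\gamma$ and $[\Ld,U^{-k-1}]=-\pd U^{-k}$. Hence the linear term in question is $q^{(m)}(-\ad\Ld)^{-m-1}\gamma$.
\end{proof}

\subsection{Nondegenerate solutions}

\begin{dfn}\label{dfn-nd}
An element $Q\in\mB_F$ is \emph{nondegenerate} if no nonzero $X\in\fL_F$ satisfies $(X\mid R_b)=0$ for all $b\in\mH$.
\end{dfn}

Since $R_{\ld b}=\ld R_b$, it is equivalent to require that no nonzero $X\in\fL_F^\rat$ satisfies $\langle X,R_b\rangle=0$ for all $b\in\mH$. The condition is gauge invariant. It is linear in $X$, so it is also unchanged when $F$ is enlarged.

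Given two solutions $Q,Q'$ over $F$, we equip $\mathfrak D=\fL_F^\rat\oplus\fL_F^\rat$ with the form
\[
\langle(X,X'),(Y,Y')\rangle=\langle X,Y\rangle-\langle X',Y'\rangle .
\]
We let $\nabla_a$ act componentwise and put $\bR_b=(R_b,R_b')$. Define
\begin{equation}\label{eq-ab}
\fb=\{X\in\mathfrak D\mid\langle X,\bR_b\rangle=0\text{ for all }b\in\mH\},\qquad \fa=\fb^\perp .
\end{equation}
For a single solution we make the same definition with $\mathfrak D=\fL_F^\rat$ and $\bR_b=R_b$.

\begin{lem}\label{lem-alg}
In both cases, $\fa$ is the smallest $F(\ld)$-subspace of $\mathfrak D$ such that $\hat\fa$ contains all $\bR_b$. It is a Lie subalgebra, and it is stable under all $\nabla_a$.
\end{lem}
\begin{proof}
For an $F(\ld)$-subspace $W$, the space $\hat W$ contains all $\bR_b$ if and only if $W^\perp\subset\fb$. This proves the first assertion. The operators $\nabla_a$ are compatible with the form and kill $\bR_b$ for $b\in\mH$. Hence they preserve $\fb$ and $\fa$.

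Let $X\in\fa$ and $a\in\mH$. Derivations of $F$ do not raise the degree in $\ld$, so \eqref{eq-lim} gives
\[
\ld^{-n}\nabla_{\ld^na}X\longrightarrow[\bR_a,X]\qquad(n\to\infty).
\]
Thus $\bR_a$ normalizes $\hat\fa$. The normalizer of $\hat\fa$ is the span of the normalizer of $\fa$ in $\mathfrak D$. By minimality, the latter contains $\fa$.
\end{proof}

\begin{prp}\label{prp-gen}
The universal solution is nondegenerate. So is every formal solution with differentially independent initial data.
\end{prp}
\begin{proof}
Take $Q$ as in Lemma~\ref{lem-lin}, with $\Gm=1$. Suppose that $X\ne0$ is orthogonal to all resolvents, and let $X_0$ be its leading term. The leading terms of the equations $\langle X,R_b\rangle=0$ show that $X_0\perp\mH$. For large $m$, the element $X$ does not involve the variables $q^{(m)}$. Differentiating $\langle X,R_\Ld\rangle=0$ with respect to them, we get
\[
\langle X_0,(\ad\Ld)^{-m}\gamma\rangle=0,\qquad\gamma\in\fL^0 .
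\]
So $\langle X_0,\mI^{-m}\rangle=0$ for all large $m$. As the form is $\ld$-bilinear, $X_0\perp\mI$. Hence $X_0=0$, a contradiction.

The components of the canonical form of $Q$ are differentially independent, as one sees by restricting $Q$ to $\mV$. They generate a copy of $\mF$, so the universal solution is nondegenerate. A formal solution with differentially independent initial data defines an embedding of $\mF$ into the fraction field of $\C[[t]]$, so it is nondegenerate too.
\end{proof}

\begin{prp}\label{prp-stat}
A stationary formal solution is degenerate. The converse holds in the untwisted ADE types.
\end{prp}
\begin{proof}
If $\pd_aQ=0$, then $M_a$ commutes with $\sL$. By Lemma~\ref{lem-basic}(i) it commutes with all resolvents. The space $[M_a,\fL]$ is then orthogonal to them, and it is nonzero if $a\ne0$.

Conversely, let $Q$ be degenerate, so that $\fa\ne\fL_F^\rat$. Over $F((z^{-1}))$, the subalgebra $e^{-\ad U}\hat\fa$ contains $\ft$. It is therefore spanned by $\ft$ and the root spaces of a closed set $\Phi'\ne\Phi$. This set is $\theta$-stable, because the subalgebra is defined over $F((\ld^{-1}))$. By Lemma~\ref{lem-cox}, $\Phi'$ does not span $\ft^*$. Hence the center $\mathfrak z$ of $\fa$ is nonzero. It is stable under all $\nabla_a$, and its elements have the form $R_b$ with $b\in\hat\mH_F$.

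Put $Z=\mathfrak z\cap(\fL_F)_{\ge0}$. This is a nonzero $F$-space, stable under all $\nabla_a$. Consider the map
\[
Z\to(\mH_+)_F,\qquad R_b\mapsto b_+,
\]
where $b_+$ is the part of $b$ of positive principal degree. It is injective. Indeed, if $b_+=0$, then $R_b\in\mN_F$ is both nilpotent and semisimple.

By Lemma~\ref{lem-basic}(iii), the image of this map is stable under all $\pd_a$. Choose a nonzero vector of the image with minimal support in a basis of $\mH_+$, and normalize one of its coordinates to $1$. Its derivatives have smaller support, so they vanish. The common constants of the $\pd_a$ in $F$ are $\C$, so this vector is an element $a\in\mH_+$.

Let $X\in Z$ be the preimage of $a$. Then $[\sL,X]=\nabla_\Ld X$ lies in $Z$ and maps to $\pd a=0$. So $[\sL,X]=0$. Moreover $X\in(R_a)_{\ge0}+\mN_F$. Hence $X=M_a$ and $\pd_aQ=0$.
\end{proof}

These two propositions prove Theorem~\ref{thm-B}(iii).

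\section{Proof of the main results}

\subsection{The $\Gm$-reduction theorem for arbitrary groups}\label{sec-red}

Let $\Gm$ be as in Theorem~\ref{thm-A}. An orbit $I$ spans a proper subdiagram, which is therefore of finite type. As $\Gm$ acts transitively on it, this subdiagram is a disjoint union of copies of $A_1$ or of copies of $A_2$. Put $b_I=1$ in the first case and $b_I=2$ in the second. Following \cite{FSS,LWZZ}, define
\[
\bar e_I=\sum_{i\in I}e_i,\quad \bar f_I=b_I\sum_{i\in I}f_i,\quad \bar\al_I^\vee=b_I\sum_{i\in I}\al_i^\vee,\quad
\bar a_{IJ}=b_I\sum_{i\in I}a_{ij}\ \ (j\in J).
\]
Let $\bar\fg$ be the subalgebra generated by these elements. Write $k_I,k_I^\vee,\bar s_I$ for the common values of $k_i,k_i^\vee,s_i$ on $I$.

\begin{lem}\label{lem-fold}
The matrix $(\bar a_{IJ})$ is of affine type, and $\bar\fg$ is the corresponding derived affine algebra. Its cyclic element is $\Ld$. Its normalized form is $\kappa(\ \mid\ )$ for some $\kappa\ne0$, and $\bar h^{\bar\rs}=\kappa\mu h^\rs$.
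\end{lem}
\begin{proof}
The matrix is an indecomposable generalized Cartan matrix, and it kills the positive vector $(|J|k_J)_J$. So it is affine \cite[Chapter 4]{Kac}. The Chevalley relations follow directly from those of $\fg$.

The algebra $\fg$ is a sum of finite-dimensional modules over the semisimple subalgebra attached to $I$, and hence over the $\mathfrak{sl}_2$-triple $(\bar e_I,\bar\al_I^\vee,\bar f_I)$. For $J\ne I$, the vector $\bar e_J$ is a lowest weight vector of weight $\bar a_{IJ}$. Therefore $(\ad\bar e_I)^{1-\bar a_{IJ}}\bar e_J=0$, and likewise for the $\bar f_I$. By \cite[Theorem 9.11]{Kac}, the derived affine algebra of $(\bar a_{IJ})$ maps onto $\bar\fg$. The kernel is a graded ideal with zero component of degree zero, so it vanishes \cite[Lemma 1.5]{Kac}.

An invariant form on $\bar\fg$ that pairs opposite degrees is determined by its values on the pairs $(\bar e_I,\bar f_I)$, and the Cartan matrix fixes their ratios. This gives $\kappa$. The element $c$ lies in $\bar\fg$, so $\bar c=\mu c$ for some $\mu$, that is, $\bar k_I^\vee b_I=\mu k_I^\vee$. Hence
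\[
\bar h^{\bar\rs}=\kappa\sum_I\bar k_I^\vee\bar s_I(\bar e_I\mid\bar f_I)=\kappa\mu\sum_ik_i^\vee s_i(e_i\mid f_i)=\kappa\mu h^\rs.\qedhere
\]
\end{proof}

The relation $\bar k_I^\vee b_I=\mu k_I^\vee$ shows that $\mu=2$ if some orbit has $b_I=2$ and $k_I^\vee$ odd, and that $\mu=1$ otherwise.

\begin{proof}[Proof of Theorem~\ref{thm-A}]
(i) We have $\bar\mI^0=\bar\fL^0=(\mI^0)^\Gm$. As in \cite{LWZZ}, the bijections $\ad\Ld$ in \eqref{eq-dec}, for $\fL$ and for $\bar\fL$, give $\bar\mI=\mI^\Gm$. So the orthogonal complement $\mH'$ of $\bar\fL$ in $\fL^\Gm$ lies in $\mH$. It is an $\bar\fL$-module, hence $[\bar\fL,\mH']\subset\mH\cap\mI=0$.

(ii) The space $\mH'$ is graded for both gradations. An element of $\fL_0$ of nonzero principal degree is nilpotent, while the elements of $\mH$ are semisimple. Thus $\mH'\cap\fL_0=0$. It follows that $\bar\mB=\mB^\Gm$ and $\bar\mN=\mN^\Gm$, and that we may take $\bar\mV=\mV^\Gm$.

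Let $Q$ take values in $\mV^\Gm$. By uniqueness, $U$ is the dressing element for $\bar\fL$. For $a,b\in\bar\mH_+$, the elements $R_a$ and $M_a$ are therefore those of the folded hierarchy. Lemma~\ref{lem-fold} then gives $\bar\Om_{ab}=\Om_{ab}/\mu$. For $a\in\mH'_+$, part (i) gives $R_a=M_a=a$ and $[\sL,M_a]=0$. In this case Lemma~\ref{lem-basic}(ii) gives $h^\rs\Om_{ab}=(Da\mid b)=0$ for all $b\in\mH_+$.

A formal solution is $\Gm$-fixed if and only if its initial value lies in $\mV^\Gm[[x]]$. It then takes values in $\mV^\Gm$ for $t\in\mH_+^\Gm$. The solutions of the folded hierarchy are parametrized by the same initial values. This proves the bijection and \eqref{eq-red}.
\end{proof}

\subsection{Reconstruction of a solution from its tau function}

\begin{thm}\label{thm-rec}
Let $Q,Q'$ be solutions over $F$ with $\Om_{ab}(Q)=\Om_{ab}(Q')$ for all $a,b\in\mH_+$. If $Q$ is nondegenerate, then $Q'=kQ$ for a unique $k\in K_\rs$.
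\end{thm}
\begin{proof}
Let $\fa$ and $\fb$ be given by \eqref{eq-ab} for the pair $(Q,Q')$.

\emph{Step 1. The elements $\xi_a=(DM_a,DM_a')$, for $a\in\mH_+$, lie in $\fb$.} We must show that
\[
(DM_a\mid R_b)=(DM_a'\mid R_b')\qquad\text{for all }b\in\mH .
\]
For $b\in\mH_+$ this is the hypothesis. For $b\in\mH^{<0}$, the resolvent $R_b$ has only components of $\rs$-degree $\le0$, while $D(M_a-R_a)$ has only components of negative $\rs$-degree. Hence $(DM_a\mid R_b)=(DR_a\mid R_b)=(Da\mid b)$, which does not depend on the solution.

\emph{Step 2. For $a\in\mH$, both $\bR_a$ and $D\bR_a$ lie in $\hat\fb$.} By \eqref{eq-lim},
\[
\ld^{-n}\xi_{\ld^na}=nN_\rs\bR_a+D\bR_a+\eta_n,\qquad \eta_n\to0 .
\]
The left side lies in $\fb$, and $\hat\fb$ is closed. Subtracting the equations for $n+1$ and $n$, and letting $n\to\infty$, we get $N_\rs\bR_a\in\hat\fb$. The same formula then gives $D\bR_a\in\hat\fb$.

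\emph{Step 3. The subalgebra $\fa$ is the graph of an automorphism.} Step 2 and the minimality of $\fa$ give $\fa\subset\fb=\fa^\perp$. So $\fa$ is isotropic, and $\dim\fa\le\dim\mG$. The first projection of $\hat\fa$ contains all $R_b$. Since $Q$ is nondegenerate, the first projection of $\fa$ is all of $\fL_F^\rat$. Therefore $\fa=\fb$, and this space is the graph of an $F(\ld)$-linear isometry $g$ of $\fL_F^\rat$.

By Lemma~\ref{lem-alg}, $g$ is a Lie algebra automorphism, and it intertwines $\nabla_\Ld=\ad\sL$ with $\ad\sL'$. Step 2 now says that
\[
gR_b=R_b',\qquad gDR_b=DR_b'\qquad(b\in\mH).
\]
The map $Dg-gD$ is $F(\ld)$-linear and kills every $R_b$. By nondegeneracy it is zero. So $g$ preserves each eigenspace $(\fL_j)_F$ of $D$.

\emph{Step 4. Identification of $g$.} The automorphism $e^{-\ad U'}g\,e^{\ad U}$ fixes $\mH$ pointwise. Lemma~\ref{lem-torus} gives $k\in K$ such that $g-k$ lowers the principal degree. If $X$ is homogeneous for both gradations, then $kX$ is the leading term of $gX$. Hence $k$ preserves the gradation $\rs$, that is, $k\in K_\rs$.

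The automorphism $gk^{-1}$ is unipotent on each finite-dimensional space $(\fL_j)_F$. Its logarithm is a $\ld$-linear derivation. Since $\fL_F^\rat$ is simple, this derivation equals $\ad n$ for some $n\in\fL_F^\rat$. It commutes with $D$ and lowers the principal degree, so $n\in\mN_F$. The intertwining relation becomes
\[
\sL'=e^{\ad n}(\pd+\Ld+kQ).
\]
Both $Q'$ and $kQ$ lie in $\mV_F$. The uniqueness of the canonical form gives $Q'=kQ$.

\emph{Uniqueness.} Suppose that $k\in K_\rs$ fixes $Q$. Then $k$ fixes every $R_b$, so its eigenvectors in $\fL$ with eigenvalue different from $1$ are orthogonal to all $R_b$. By nondegeneracy there are none, and $k=1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-B}]
Part (i) follows from Theorem~\ref{thm-rec}, since $K_\rs$ acts trivially on the times. Part (iii) was proved in Section 3.

For (ii), note that $K_\rs$ acts on $\mF$ and fixes $\mT$. The action is faithful, by Proposition~\ref{prp-gen} and the uniqueness in Theorem~\ref{thm-rec}. It remains to show that every $f\in\mF\setminus\mT$ is moved by some $k\in K_\rs$.

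The ring $A=\mF\otimes_\mT\mF$ is reduced, because the characteristic is zero, and the derivations $\pd_a$ act on it. Choose a minimal prime $\fp$ that does not contain the nonzero element $f\otimes1-1\otimes f$. This prime is stable under every derivation $\delta$. Indeed, if $y\in\fp$, then $wy=0$ for some $w\notin\fp$, and so $w^2\delta y=0$.

Let $F$ be the fraction field of $A/\fp$. The two embeddings $\mF\to F$ agree on $\mT$ and differ on $f$. They define two nondegenerate solutions over $F$ with the same $\Om_{ab}$. By Theorem~\ref{thm-rec} the embeddings differ by an element of $K_\rs$, and this element moves $f$.
\end{proof}

\subsection{Invariant tau functions}

\begin{lem}\label{lem-cent}
Let $\fg$ be of untwisted ADE type, and let $\Gm\subset G$ satisfy $\Gm\cap K=1$. Then no nonzero element of $\mH$ commutes with $\fL^\Gm$.
\end{lem}
\begin{proof}
By Remark~\ref{rmk-K}, either $|\Gm|\le2$, or $\fg=D_4^{(1)}$ and $\Gm$ permutes three end vertices transitively and fixes the fourth. In the latter case, $\fL^\Gm$ contains the loop algebra of $G_2\subset D_4$, whose centralizer is zero. The case $\Gm=1$ is clear.

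Let $\Gm=\{1,\sg\}$, and write $\fL=\fL^\Gm\oplus\fp$, where $\sg=-1$ on $\fp$. The centralizer of $\fL^\Gm$ in $\mH$ is graded and $\sg$-stable. Let $b$ be a homogeneous $\sg$-eigenvector in it, and let $\fm$ be the centralizer of $b$ in $\fL$. Then
\[
\fL=\fm\oplus\fm^\perp,\qquad \fm=\fL^\Gm\oplus\fp_0,\qquad \fp=\fp_0\oplus\fm^\perp,
\]
where $\fp_0=\fm\cap\fp$. We have $\fp_0\ne0$, because $\mH\subset\fm$ and $\sg\notin K$. Also $[\fp_0,\fm^\perp]\subset\fL^\Gm\cap\fm^\perp=0$. Hence $\fp_0+[\fp_0,\fp_0]$ is a nonzero graded ideal of $\fL$ contained in $\fm$. Thus $\fm=\fL$ and $b=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-C}]
(i) Let $S\subset G_\rs$ be the stabilizer of $Q$. By Theorem~\ref{thm-B}(i), we have $S\cap K_\rs=1$, and $\tau$ is invariant under $\sg\in G_\rs$ if and only if $\sg\cdot Q\in K_\rs\cdot Q$. So the stabilizer of $\tau$ is the semidirect product $K_\rs\rtimes S$.

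If this group contains $\Gm$, then $\Gm'=S\cap\Gm K_\rs$ is a complement of $K_\rs$ in $\Gm K_\rs$. It is the only complement contained in $S$. Conversely, if $S$ contains a complement, then $\Gm\subset K_\rs S$.

The group $\Gm'$ is not transitive on the vertices. Otherwise $\mV^{\Gm'}=0$, so $Q=0$, which is degenerate. Theorem~\ref{thm-A} therefore applies to $\Gm'$.

(ii) A complement $\Gm'$ satisfies $\Gm'\cap K=1$. Take a solution whose initial value lies in $\mV^{\Gm'}[[x]]$ and has differentially independent components. It is fixed by $\Gm'$. By Proposition~\ref{prp-stat}, it suffices to show that it is not stationary.

Suppose that $\pd_a$ kills this solution, with $a\ne0$. Then the differential polynomial $[\sL,M_a]$ vanishes identically on $\mV^{\Gm'}$-valued potentials. Take $Q$ as in Lemma~\ref{lem-lin}, for the group $\Gm'$. Its canonical form takes values in $\mV^{\Gm'}$. After a gauge transformation, we obtain a nonzero $X\in\fL_F$ that commutes with $\sL$.

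By Lemma~\ref{lem-basic}(i), $X=R_b$ for some $b\in\hat\mH_\C$. The element $X$ involves only finitely many derivatives of $Q$. By Lemma~\ref{lem-lin}, the leading term $b_0\ne0$ of $b$ commutes with $(\ad\Ld)^{-m-1}(\fL^0)^{\Gm'}$ for large $m$. It also commutes with $\mH$, and in particular with $\Ld$. By \eqref{eq-dec} it commutes with $\fL^{\Gm'}$, contrary to Lemma~\ref{lem-cent}.
\end{proof}

\begin{cor}\label{cor-coprime}
If $|\Gm|$ and $|K_\rs|$ are coprime, then the $\Gm$-invariant tau function of a nondegenerate solution is the tau function of a $\Gm$-fixed solution. In particular, $(\ast)$ holds for nondegenerate solutions in Cases {\rm(a2)}, {\rm(d2)} and {\rm(e1)} of \cite{LWZZ}, for every $\Gm$-invariant $\rs$.
\end{cor}
\begin{proof}
By the Schur-Zassenhaus theorem, $\Gm'=k\Gm k^{-1}$ for some $k\in K_\rs$. The solution $k^{-1}\cdot Q$ is $\Gm$-fixed and has the same tau function. In the three cases, the pair $(|\Gm|,|K|)$ equals $(2,2n+1)$, $(3,4)$ and $(2,3)$.
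\end{proof}

We now give the counterexamples to $(\ast)$.

\begin{prp}\label{prp-false}
Assertion $(\ast)$ fails in Cases {\rm(b)}, {\rm(c1)} and {\rm(d6)} of \cite{LWZZ} for every $\Gm$-invariant $\rs$. It fails in Cases {\rm(a3)} and {\rm(d3)} for $\rs=\one$.
\end{prp}
\begin{proof}
In the first three cases take $\Gm'=1$. In the last two, take the groups of Cases (a1) and (d1) respectively. The two foldings are as follows.
\[
\renewcommand\arraystretch{1.3}
\begin{array}{c|c|cc|cc}
\text{Case}&\fg&\text{folded by }\Gm&\text{rank}&\text{folded by }\Gm'&\text{rank}\\ \hline
\text{(b)}&B_{n+1}^{(1)}&D_{n+1}^{(2)}&n&B_{n+1}^{(1)}&n+1\\
\text{(c1)}&C_{2n}^{(1)}&C_n^{(1)}&n&C_{2n}^{(1)}&2n\\
\text{(d6)}&D_{2n+2}^{(2)}&D_{n+1}^{(2)}&n&D_{2n+2}^{(2)}&2n+1\\
\text{(a3)}&A_{2n+1}^{(1)}&D_{n+1}^{(2)}&n&C_{n+1}^{(1)}&n+1\\
\text{(d3)}&D_{2n+1}^{(1)}&B_n^{(1)}&n&B_{2n}^{(1)}&2n
\end{array}
\]
By Remark~\ref{rmk-K}, $\Gm$ and $\Gm'$ act on $\mH$ in the same way. In each row, both folded hierarchies have as times exactly the $\Gm$-invariant ones, one for each positive odd integer.

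Take a $\Gm'$-fixed solution whose initial value in $\mV^{\Gm'}[[x]]$ has differentially independent components. Its tau function is $\Gm$-invariant. Restrict $\log\tau$ to the invariant times, and consider the field generated by its derivatives of order at least two. Apply Theorem~\ref{thm-A}, and then Theorem~\ref{thm-B}(ii) for the algebra folded by $\Gm'$. They show that the differential transcendence degree of this field, with respect to $\pd/\pd x$, is the rank in the last column. For a power of a tau function of the hierarchy folded by $\Gm$, this degree is at most $n$.
\end{proof}

\begin{exa}\label{exa-A2}
Let $\fg=A_2^{(1)}$ and $\rs=(1,0,1)$, and let $\sg$ exchange the vertices $0$ and $2$. This is Case (a2), and $K_\rs=1$. Put $\varphi=1/(1+x)$. Since $\varphi'+\varphi^2=0$, we have
\[
\sL:=e^{\ad(\varphi f_0)}(\pd+\Ld)=\pd+\Ld-\varphi\,\al_0^\vee .
\]
So $R_a=e^{\ad(\varphi f_0)}a$. Let $a\in\mH^j$ with $j\ge2$. No positive root of height $j$ is a multiple of $\al_0$, so $R_a\in\fL_F^{>0}$. Hence $(R_a)_{\ge0}=R_a$ commutes with $\sL$. The canonical form of $\sL$ is therefore a solution that depends only on $x$.

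Lemma~\ref{lem-basic}(ii) gives $\Om_{ab}=0$ for these $a$ and all $b\in\mH_+$. From $R_\Ld=\Ld-\varphi\al_0^\vee-\varphi^2f_0$ and $h^\rs=2$ we get $\Om_{\Ld\Ld}=-\varphi^2/2$. In the coordinates of \cite[Example 4.5]{LWZZ}, the solution and its tau function are
\[
u=-\frac{3}{4(1+x)^2},\qquad v=-\frac1{2(1+x)},\qquad \log\tau=\frac12\log(1+x).
\]
The tau function is $\sg$-invariant. The solution is not fixed, as $\sg$ changes the sign of $v$. So Theorems~\ref{thm-B}(i) and \ref{thm-C}(i) fail without nondegeneracy.

Here $\mu=2$, and $(\ast)$ would make $\bar\tau=(1+x)^{1/4}$ a tau function of type $A_2^{(2)}$. By \cite[Example 3.17]{LWZZ}, with $x=\sqrt2\,\bar t_1$, the function $\bar u=3\,\pd^2\log\bar\tau/\pd\bar t_1^{\,2}$ would be a time-independent solution of the Sawada-Kotera equation. That is,
\[
\big(20\bar u^3+30\bar u\bar u''+3\bar u^{(4)}\big)'=0,
\]
where the primes denote derivatives in $\bar t_1$. For $\bar u=p\,(\bar t_1+\mathrm{const})^{-2}$ this requires $p(p+3)(p+6)=0$. But here $p=-3/4$. Thus $(\ast)$ also fails in Case (a2).
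\end{exa}

\section{Concluding remarks}

Theorems~\ref{thm-A} and \ref{thm-C} separate two questions that coincide in the setting of \cite{LRZ}. A fixed solution always gives a tau function of the folded hierarchy, for every group. An invariant tau function of a nondegenerate solution gives a fixed solution only after the group is replaced by a complement.

We have not classified the degenerate solutions with a given tau function. They include all solutions fixed by a nontrivial element of $K_\rs$, such as the fixed solutions for Table 3 of \cite{LWZZ}. These are covered by Theorem~\ref{thm-A} but not by Theorem~\ref{thm-B}(i). Outside the untwisted ADE types, we do not claim that every degenerate solution is stationary, since Lemma~\ref{lem-cox} fails there in general. For instance, the long roots of $G_2$ form a proper Coxeter-stable closed subsystem of full rank.

The proof of Lemma~\ref{lem-fold} avoids Conjecture A.1 of \cite{LWZZ}, which in any case follows from a classical presentation. Let $X,Y$ generate the three-dimensional Heisenberg algebra. The quotient of its enveloping algebra by the left ideal generated by $X^{p+1}$ and $Y^{q+1}$ is the simple $\mathfrak{sl}_3$-module of highest weight $(p,q)$ \cite[\S21.4]{Hu}. This module vanishes in degrees above $2p+2q$. So $(X+Y)^{2p+2q+1}$ lies in that left ideal, as conjectured.

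\end{document}
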